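\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^d\mathrm{CQB}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Negative cross quadratic bisectional curvature]{Simply connected K\"ahler manifolds with negative cross quadratic bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Zheng asked what part the cross quadratic bisectional curvature (CQB) and its dual ($^d$CQB) play in strong rigidity. In each dimension $n\ge3$ we construct simply connected compact K\"ahler manifolds on which both are negative. The holomorphic sectional curvature is negative too, and the curvature operator is pointwise as close to nonpositive as one wishes. For $n\ge4$ the K\"ahler--Einstein metrics of these manifolds also have negative CQB and $^d$CQB. For $n=3$, using Arthur's classification, we find examples which are homotopy equivalent but neither biholomorphic nor conjugate biholomorphic. Thus negative CQB, which gives infinitesimal rigidity in all dimensions and strong rigidity for surfaces, does not give strong rigidity for threefolds.
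\end{abstract}

\maketitle

\section{Introduction}

The \emph{cross quadratic bisectional curvature} and its dual were introduced by Ni \cite{N} and studied further by Ni and Zheng \cite{NZ}. Let $(M^n,g)$ be a K\"ahler manifold with curvature tensor $R$, and let $\{e_i\}$ be a unitary frame of $T'M$. For a tensor $A=\sum_i e_i\otimes A_i$ in $T'M\otimes T'M$ they are
\begin{equation}\label{eq:def}
\begin{aligned}
\CQB(A)&=\sum_i\Ric(A_i,\bar A_i)-\sum_{i,j}R(e_i,\bar e_j,A_i,\bar A_j),\\
\dCQB(A)&=\sum_i\Ric(A_i,\bar A_i)+\sum_{i,j}R(e_i,\bar e_j,A_i,\bar A_j).
\end{aligned}
\end{equation}
Their positivity was proposed as a way to recognize K\"ahler C-spaces; see \cite{JZ,LP} for recent work in that direction. This paper concerns the negative sign.

The form CQB is the curvature term in the Bochner formula of Calabi and Vesentini \cite{CV} for $T'M$-valued $(0,1)$-forms. So a compact K\"ahler manifold with $\CQB<0$ has $H^1(M,T'M)=0$. It also has negative Ricci curvature \cite{NZ}. For compact quotients of irreducible bounded symmetric domains of dimension at least two, Siu \cite{S1,S2} strengthened this local rigidity to \emph{strong rigidity}: every compact K\"ahler manifold homotopy equivalent to $M$ is biholomorphic or conjugate biholomorphic to $M$. He proved the same for manifolds of dimension at least two whose curvature operator is negative on $(1,1)$-forms.

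Ni and Zheng showed that branched covers of ball quotients of Mostow--Siu type \cite{MS,Z} have $\CQB<0$ and $\dCQB<0$. Such covers are now known in every dimension \cite{ST}. They then raised the question of how the two curvatures bear on strong rigidity and on the holomorphicity of harmonic maps. When $n=2$, the condition $\CQB<0$ is the negativity of the curvature operator (see \eqref{eq:sum}), so Siu's theorem applies. In higher dimensions all the compact examples we know of in the literature are aspherical. Our first result is that the fundamental group can be trivial.

Let $\cK$ be the set of algebraic K\"ahler curvature tensors on $\C^n$ with nonpositive curvature operator and $\CQB<0$. It contains the curvature tensors of both classes of manifolds in Siu's theorems. By a \emph{neighborhood of $\cK$} we mean an open $U(n)$-invariant cone of algebraic K\"ahler curvature tensors which contains $\cK$.

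\begin{theorem}\label{thm:A}
Let $n\ge3$ and let $\cC$ be any neighborhood of $\cK$. There are infinitely many simply connected projective $n$-folds carrying a K\"ahler metric whose curvature lies in $\cC$ at every point.

In particular, given $\varepsilon>0$, the metric can be chosen to have $\CQB<0$, $\dCQB<0$, negative holomorphic sectional curvature $H$, and curvature operator less than $\varepsilon|\mathrm{Scal}|$ at every point.
\end{theorem}

The bound cannot be improved to nonpositivity, because of the Cartan--Hadamard theorem. So no open pointwise condition satisfied on $\cK$ forces a compact K\"ahler manifold to have a nontrivial fundamental group.

The manifolds of Theorem \ref{thm:A} are infinitesimally rigid and have ample canonical bundle. From dimension four on, the Einstein condition does not exclude them.

\begin{theorem}\label{thm:B}
For each $n\ge4$ there are infinitely many simply connected compact K\"ahler--Einstein $n$-folds with $\CQB<0$ and $\dCQB<0$.
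\end{theorem}

Our last result gives a negative answer to the question about strong rigidity in the first dimension where this is possible.

\begin{theorem}\label{thm:C}
Let $n=3$ and let $\cC$ be any neighborhood of $\cK$. There are infinitely many triples of simply connected projective threefolds, each carrying a K\"ahler metric with curvature in $\cC$, such that the members of a triple are homotopy equivalent and no two of them are biholomorphic or conjugate biholomorphic. None of them is a product. In particular, $\CQB<0$, $\dCQB<0$ and $H<0$ together do not imply strong rigidity.
\end{theorem}

One step in the proof of Theorem \ref{thm:C}, Proposition \ref{prop:h20}, quotes Arthur's classification \cite{Art} as extended by Ta\"ibi \cite{T}. It carries the usual proviso that these works assume the twisted weighted fundamental lemma (see \cite[\S1.2]{EGG}). Theorems \ref{thm:A} and \ref{thm:B} do not use them. Nor does the closing remark, which gives self-diffeomorphisms of our threefolds that are homotopic to no holomorphic or conjugate holomorphic map.

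Our manifolds are quotients of the Lie ball, the symmetric domain of type IV, by cocompact groups generated by reflections with widely separated mirrors. Several ideas in the construction come from earlier work. Changing a locally symmetric metric in a wide tube around a branch locus goes back to Mostow--Siu \cite{MS} and Gromov--Thurston \cite{GT}. Comparing an Einstein metric with a model of cohomogeneity one in such a tube is the method of Fine--Premoselli \cite{FP} and Guenancia--Hamenst\"adt \cite{GH}. Those papers work in rank one and produce aspherical manifolds. In rank two, the theorems of Armstrong \cite{Arm} and Margulis \cite{Ma} produce simply connected quotients. The main work is then to control the curvature where the cone angle is opened from $\pi$ to $2\pi$.

There are two related existence results. Mohsen \cite{Moh} constructed simply connected projective manifolds with negative bisectional curvature. These are complete intersections, which deform, so they admit no metric with $\CQB<0$. Frapporti and Gleissner \cite{FG} constructed infinitesimally rigid manifolds of general type with noncontractible universal cover, with no curvature condition.

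Section 2 contains the linear algebra. The three theorems are proved in Sections 3, 4 and 5.

\section{Cross quadratic bisectional curvature and the curvature operator}

We regard the curvature operator as the quadratic form $R(\xi,\xi)=\sum R_{i\bar jk\bar l}\xi_{ij}\xi_{kl}$ on Hermitian matrices, and extend it bilinearly to all complex matrices. Put $\xi^\pm_{(ij)}=A_i\otimes\bar e_j\pm A_j\otimes\bar e_i$. Expanding the right sides below gives
\begin{equation}\label{eq:sum}
\CQB(A)=\tfrac12\sum_{i,j}R\big(\xi^-_{(ij)},(\xi^-_{(ij)})^*\big),\qquad
\dCQB(A)=\tfrac12\sum_{i,j}R\big(\xi^+_{(ij)},(\xi^+_{(ij)})^*\big).
\end{equation}
If the operator is nonpositive, so is each summand, and a summand vanishes only when its matrix lies in the complexified kernel.

\begin{lemma}\label{lem:K}
Every $R\in\cK$ has $H<0$, $\Ric<0$ and $\dCQB<0$.
\end{lemma}

\begin{proof}
If $H(X)=0$, then $X\otimes\bar X$ lies in the kernel. Hence $\CQB(X\otimes X)=0$ and $X=0$. So $H<0$, and $\Ric<0$ follows because the bisectional curvature is nonpositive.

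If $\dCQB(A)=0$, then for every $X$ the expression $R(A_i,\bar e_j,X,\bar e_l)$ is skew in $i,j$ by \eqref{eq:sum}. It is also symmetric in $j,l$, so it vanishes. Thus $H(A_i)=0$ for all $i$, and $A=0$.
\end{proof}

It follows that the conditions in the second paragraph of Theorem \ref{thm:A} define a neighborhood of $\cK$.

From now on $n\ge3$, and the indices $a,b,c,d$ run from $2$ to $n$. We write $\mathsf R(\alpha,\beta,\gamma,\eta,\kappa)$ for the tensor whose nonzero components, up to the K\"ahler symmetries, are
\begin{gather*}
R_{1\bar11\bar1}=-\alpha,\qquad R_{1\bar1a\bar b}=-\beta\delta_{ab},\qquad R_{1\bar a1\bar b}=\gamma\delta_{ab},\\
R_{a\bar bc\bar d}=-\eta(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})+\kappa\,\delta_{ac}\delta_{bd}.
\end{gather*}
The five parameters are real.

\begin{lemma}\label{lem:test}
Suppose that $\beta>0$, $|\gamma|\le\beta$, $0<\kappa\le\eta$ and $\beta^2\le\alpha\eta$. Then $\mathsf R(\alpha,\beta,\gamma,\eta,\kappa)\in\cK$.
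\end{lemma}

\begin{proof}
Replacing $e_1$ by $\sqrt{-1}e_1$ if necessary, assume $\gamma\ge0$. For Hermitian $\xi$, with $T=\sum_a\xi_{aa}$,
\begin{align*}
-R(\xi,\xi)={}&\alpha\xi_{11}^2+2\beta\xi_{11}T+\eta T^2
+\sum_{a,b}\big(\eta|\xi_{ab}|^2-\kappa\operatorname{Re}\xi_{ab}^2\big)\\
&+2\sum_a\big(\beta|\xi_{1a}|^2-\gamma\operatorname{Re}\xi_{1a}^2\big).
\end{align*}
This is nonnegative, and it is positive unless $\xi$ is real. So the complexified kernel consists of symmetric matrices.

If $\CQB(A)=0$, then \eqref{eq:sum} gives $A_i\wedge e_j=A_j\wedge e_i$ for all $i,j$. Hence $A_i\wedge e_i\wedge e_j=0$. As $n\ge3$, this forces $A_i=\lambda_ie_i$. Then $\lambda_i=-\lambda_j$ whenever $i\ne j$, so $A=0$.
\end{proof}

For an Einstein metric with $\Ric=-ng$, the two forms are governed by the Calabi operator $Q$ on $S^2T'M$. Its Hermitian form is $\sum R_{i\bar jk\bar l}A_{ik}\bar A_{jl}$, and $|A|^2=\sum|A_{ik}|^2$. By \eqref{eq:def},
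\begin{equation}\label{eq:spec}
\CQB<0\ \text{ and }\ \dCQB<0\quad\Longleftrightarrow\quad\operatorname{Spec}Q\subset(-n,n).
\end{equation}
For $\mathsf R(\alpha,\beta,\gamma,\eta,\kappa)$, the operator $Q$ is $-2\eta$ on the traceless symmetric tensors in $e_2,\dots,e_n$, and $-2\beta$ on the products $e_1\cdot e_a$. On the span of $e_1^2$ and $\sum e_a^2$ its matrix in the normalized basis is
\begin{equation}\label{eq:block}
Q_0=\begin{pmatrix}-\alpha&\sqrt{n-1}\,\gamma\\ \sqrt{n-1}\,\gamma&(n-1)\kappa-2\eta\end{pmatrix}.
\end{equation}

\section{Reflection quotients of the Lie ball}

Let $(\cdot,\cdot)$ be a real symmetric form of signature $(n,2)$, extended complex bilinearly. The Lie ball $D$ is one of the two components of
\[
\{[z]\in\mathbb P^{n+1}:(z,z)=0,\ (z,\bar z)<0\}.
\]
Its symmetric metric $\omega_0=-\ddb\log(-(z,\bar z))$ satisfies $\Ric=-n\omega_0$.

Fix a real vector $e$ with $(e,e)=1$, and write $z=z_0e+w$ with $w\perp e$. The map $\sigma:z_0\mapsto-z_0$ preserves $D$. We call its conjugates \emph{reflections}, and their fixed hypersurfaces \emph{mirrors}. The projection $[z]\mapsto[w]$ identifies $\Omega=D/\sigma$ with an open subset of $\mathbb P^n$, and takes the mirror to the smooth divisor $B_0=\{(w,w)=0\}$. Define $\rho\in(0,\infty]$ on $\Omega$ by
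\[
N=\cosh\rho=-\frac{(w,\bar w)}{|(w,w)|},\qquad S=\sinh\rho .
\]
The level sets of $\rho$ are the orbits of $SO_0(n-1,2)$. As a function of the $\omega_0$-distance to the mirror, $\rho$ decreases from $\infty$ to $0$. Off the mirror, $\omega_0$ has the potential $-\log(N-1)$.

We consider potentials $u(\rho)$, as Stenzel \cite{Ste} did on the complexified sphere. With primes denoting $d/d\rho$, put
\[
x=-u',\qquad y=u'',\qquad h=x/S,\qquad \varphi=y/h=-Sx'/x .
\]
The function $\varphi$ determines $x$ up to a constant factor. For $\omega_0$ we have $x=\coth(\rho/2)$ and $\varphi=1$.

\begin{lemma}\label{lem:curv}
The form $\omega=\ddb u(\rho)$ is positive on $\Omega\setminus B_0$ if and only if $x,y>0$. Its curvature in a suitable unitary frame is then $(yS^2)^{-1}\mathsf R(\alpha,\beta,\gamma,\eta,\kappa)$, where
\begin{equation}\label{eq:curv}
\begin{gathered}
\beta=1+N\varphi-S\varphi',\qquad \alpha=\beta+S^2(\log\varphi)'',\\
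\gamma=\varphi+N+S(\log\varphi)',\qquad\eta=\varphi^2+N\varphi,\qquad\kappa=1+N\varphi .
\end{gathered}
\end{equation}
If $N\varphi$ is a smooth positive function of $N^{-2}$ near $N^{-2}=0$, then $\omega$ extends to a K\"ahler metric on $\Omega$, and $yN^2$ and $hN$ have positive limits at $B_0$.
\end{lemma}

\begin{proof}
Normalize $z_0=1$ and write $(w,w)=\theta-w_0^2-w_1^2=-1$, where $\theta=\sum_a w_a^2$. Local holomorphic coordinates $(\zeta,w_2,\dots,w_n)$ are given by
\[
w_0\pm\sqrt{-1}\,w_1=\sqrt{1+\theta}\,e^{\pm\zeta}.
\]
With $\nu=\sum_a|w_a|^2$ we have $N=|1+\theta|\cosh(\zeta+\bar\zeta)-\nu$. By invariance it suffices to compute where $\nu=0$.

Write $u=U(N)$, so that $U_N=-h$ and $U_{NN}=-h'/S$. The expansion of the potential in the $w_a$, with coefficients evaluated at $\rho=\zeta+\bar\zeta$, is
\[
u+h\nu-hN\operatorname{Re}\theta+\tfrac12U_{NN}\nu^2+\tfrac14(U_{NN}N^2-hN)|\theta|^2+\cdots .
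\]
The omitted terms have degree at least six, or degree four and type other than $(2,2)$. They do not affect the curvature at $\nu=0$. The metric there is $\operatorname{diag}(y,h,\dots,h)$, which proves the first claim. The formula
\[
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{p\bar q}\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j}
\]
gives, in these coordinates,
\begin{gather*}
R_{1\bar11\bar1}=-y(\log y)'',\quad R_{1\bar1a\bar b}=-h(\log h)''\delta_{ab},\quad
R_{1\bar a1\bar b}=y\Big(\frac{(hN)'}{y}\Big)'\delta_{ab},\\
R_{a\bar bc\bar d}=-U_{NN}(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})
+\Big(hN-U_{NN}N^2+\frac{((hN)')^2}{y}\Big)\delta_{ac}\delta_{bd}.
\end{gather*}
Normalize the frame and substitute
\[
y=\varphi h,\qquad h'=-h(\varphi+N)/S,\qquad (hN)'=-h(1+N\varphi)/S .
\]
This yields \eqref{eq:curv}.

For the last claim, note that $s=N^{-2}$ is smooth on $\Omega$. We have
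\[
d\log x=\frac{N\varphi\,ds}{2(1-s)},\qquad du=\frac{x\,ds}{2s\sqrt{1-s}} .
\]
So $x$ is a smooth positive function of $s$, and $u=-x_\infty\log N+(\text{a smooth function of }s)$, where $x_\infty=x|_{s=0}$. Now $-\log N$ is a potential off $B_0$ for $\omega_*=-\ddb\log(-(w,\bar w))$. This form is smooth and nondegenerate on $\Omega$, though indefinite. Hence $\omega$ extends smoothly. The functions $yN^2=(N\varphi)xN/S$ and $hN=xN/S$ have positive limits, and
\[
\omega^n/\omega_*^n=-(yN^2)(hN)^{n-1}.
\]
So the extension is nondegenerate along $B_0$, and it is positive by continuity.
\end{proof}

\begin{proposition}\label{prop:model}
For every neighborhood $\cC$ of $\cK$ there is a K\"ahler metric $\omega_1$ on $\Omega$, with a potential depending only on $\rho$, whose curvature lies in $\cC$ and which equals $\omega_0$ for small $\rho$.
\end{proposition}

\begin{proof}
Let $Y\ge2$ be a large constant. Put
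\[
t=Y/N^2,\qquad P=Ye^t,\qquad T=\tanh\rho,\qquad\varphi_Y=P/N .
\]
By Lemma \ref{lem:curv}, $\varphi_Y$ defines a K\"ahler metric on $\Omega$. Since $(\log\varphi_Y)'=-(1+2t)T$, formula \eqref{eq:curv} becomes
\begin{gather*}
\beta=1+P+P(1+2t)T^2,\qquad\alpha=\beta+4YT^4-(1+2t)T^2,\\
\gamma=(P+1-2YT^2)/N,\qquad\eta=P(1+te^t),\qquad\kappa=P+1 .
\end{gather*}

Suppose first that $t\ge2$. Then $|\gamma|\le P+1\le\beta$ and $\kappa\le\eta$. Also
\[
\alpha\ge\beta-\beta/P\ge\beta/2,\qquad \eta\ge P(1+7t)\ge2P(3+2t)\ge2\beta .
\]
So the curvature lies in $\cK$ by Lemma \ref{lem:test}.

Suppose next that $0\le t\le2$, so that $N^2\ge Y/2$. As $Y\to\infty$, the tensor $P^{-1}\mathsf R(\alpha,\beta,\gamma,\eta,\kappa)$ converges uniformly in $t$ to
\[
\mathsf R_t=\mathsf R(2+2t+4e^{-t},\ 2+2t,\ 0,\ 1+te^t,\ 1).
\]
From $e^{-t}\ge1-t$, $e^t\ge1+t+t^2/2$ and $3t^3\ge4t-16/9$ we get
\[
(2+2t+4e^{-t})(1+te^t)-(2+2t)^2\ge2-4t+3t^3+t^4>0 .
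\]
Thus the $\mathsf R_t$ form a compact subset of $\cK$. We can therefore fix $Y$ so that the curvature lies in $\cC$ on all of $\Omega$. The divisor $B_0$ is covered by continuity as the case $t=0$.

It remains to return to $\varphi=1$. Choose a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Define $\varphi$ by
\[
\log\varphi=\chi(L^{-1}\log\rho)\,\log\varphi_Y ,
\]
with $L$ large. This changes $\varphi_Y$ only where $\rho\le e^{-L}$. There $1\le\varphi\le Ye^Y$, while $N-1$, $S(\log\varphi)'$ and $S^2(\log\varphi)''$ are $O(1/L)$. So the tensor given by \eqref{eq:curv} is within $O(1/L)$ of
\[
(1+\varphi)\,\mathsf R(1,1,1,\varphi,1),\qquad 1\le\varphi\le Ye^Y .
\]
By Lemma \ref{lem:test} these tensors form a compact subset of $\cK$. Hence the curvature lies in $\cC$ when $L$ is large. For $\rho\le e^{-2L}$ we have $\varphi=1$, so the metric is a constant multiple of $\omega_0$ there. Dividing by this constant gives $\omega_1$.
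\end{proof}

We now pass to compact quotients. Call a cocompact lattice $\Gamma\subset\operatorname{Aut}(D)$ \emph{admissible} if it contains reflections, has no other nontrivial torsion, and comes with a torsion-free subgroup $\Lambda$ of index two. Let $\ell(\Gamma)$ be the least distance by which a nontrivial element of $\Lambda$ moves a point.

A nontrivial point stabilizer is generated by one reflection. So $M=\Gamma\backslash D$ is a complex manifold, and the mirrors project to a smooth divisor $B\subset M$.

Suppose that $g,g'\in\Gamma\setminus\Lambda$ both move a point $o$ by less than $\ell/2$. Then $g^2=gg'=1$. It follows that distinct mirrors are at least $\ell/2$ apart, and that
\begin{equation}\label{eq:local}
\text{on a ball of radius $\ell/4$, the map $D\to M$ is modeled on $D\to\Omega$ or is injective.}
\end{equation}

\begin{lemma}\label{lem:pi1}
If $\Gamma$ is admissible, the subgroup $\Gamma^r$ generated by its reflections has finite index, and $\pi_1(\Gamma\backslash D)=\Gamma/\Gamma^r$. In particular $\Gamma^r$ is admissible, $\ell(\Gamma^r)\ge\ell(\Gamma)$, and $\Gamma^r\backslash D$ is simply connected.
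\end{lemma}

\begin{proof}
The subgroup $\Gamma^r$ is normal. It is infinite, since by cocompactness every point is within a bounded distance of a mirror, and two distinct reflections have no common fixed point. As $\mathfrak{so}(n,2)$ is simple of real rank two, the normal subgroup theorem \cite[Ch.~IV]{Ma} shows that the index is finite. By Armstrong's theorem \cite{Arm}, $\pi_1(\Gamma\backslash D)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $F\ne\Q$ be a totally real field with a real place $v$. Let $V$ be a quadratic space over $F$ which has signature $(n,2)$ at $v$ and is positive definite at the other real places. Let $\mathcal L\subset V$ be a lattice preserved by the reflection $\sigma$ in a vector positive at $v$. For instance, take $F=\Q(\sqrt2)$ and the diagonal form $\langle1,\dots,1,-\sqrt2,-\sqrt2\rangle$.

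Fix an odd prime $\mathfrak p$ of $F$. Let $\Lambda_j$ consist of the elements of $SO(\mathcal L)$ which are congruent to $1$ modulo $\mathfrak p^j$ and lie in the identity component at $v$. Since $V$ is anisotropic, these are cocompact lattices. They are nested, normal in $\Lambda_1$, and have trivial intersection. So they are torsion-free for large $j$, and their least displacement tends to infinity.

The group $\Lambda_j\rtimes\langle\sigma\rangle$ does not contain $-1$, so it acts faithfully on $D$. For large $j$, a nontrivial torsion element $g$ of this group is an involution congruent to $\sigma$ modulo $\mathfrak p$. The projector $(1-g)/2$ therefore has rank one. Since $g$ preserves $D$, its $(-1)$-eigenvector is positive. Thus $g$ is a reflection, and the group is admissible. Set
\begin{equation}\label{eq:Mj}
\Gamma_j=(\Lambda_j\rtimes\langle\sigma\rangle)^r,\qquad M_j=\Gamma_j\backslash D .
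\end{equation}
By Lemma \ref{lem:pi1}, $M_j$ is simply connected and $\ell(\Gamma_j)\to\infty$.

By Lemma \ref{lem:K} we may shrink $\cC$ so that $\Ric<0$ on $\cC$. The metric $\omega_1$ of Proposition \ref{prop:model} differs from $\omega_0$ only within some distance $d_0$ of the mirror. Let $\Gamma$ be any admissible group with $\ell(\Gamma)>4d_0$. The tubes of radius $d_0$ around its mirrors are disjoint. Replace $\omega_0$ by $\omega_1$ in each of them. The replacement is $\Gamma$-invariant because its potential depends only on the distance to the mirror. This gives a K\"ahler metric on $\Gamma\backslash D$, again denoted $\omega_1$, with curvature in $\cC$.

In particular the canonical bundle of $M_j$ is ample for large $j$. The positive form $-\Ric(\omega_1)$ equals $n\omega_0$ on balls whose radii tend to infinity, by \eqref{eq:local}. So $K_{M_j}^n\to\infty$, and infinitely many of the $M_j$ are distinct.
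\end{proof}

\section{The K\"ahler--Einstein case}

In this section $\Gamma_j$ is any sequence of admissible groups with $\ell(\Gamma_j)\to\infty$. We write $M_j=\Gamma_j\backslash D$, with branch divisor $B_j$. For large $j$, let $\omega_{E,j}$ be the K\"ahler--Einstein metric on $M_j$ with $\Ric=-n\omega_{E,j}$ \cite{Au,Y1}. Distances to $B_j$ and $B_0$ are measured with $\omega_0$.

\begin{proposition}\label{prop:limit}
There is a complete K\"ahler--Einstein metric $\omega_E$ on $\Omega$ with a potential $u(\rho)$. It is uniformly equivalent to $\omega_1$, and $|\omega_E-\omega_0|_{\omega_0}\to0$ as $\rho\to0$.

Suppose that $o_j\in M_j$ and $\operatorname{dist}(o_j,B_j)\to d\in[0,\infty]$. Then, in suitable unitary frames, the curvature of $\omega_{E,j}$ at $o_j$ converges. The limit is the curvature of $\omega_E$ at distance $d$ from $B_0$ if $d<\infty$, and that of $\omega_0$ if $d=\infty$.
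\end{proposition}

\begin{proof}
Fix a model $\omega_1$ with negative Ricci curvature, and put $\omega_2=-\frac1n\Ric(\omega_1)$. Both metrics are invariant under $SO_0(n-1,2)$ and equal $\omega_0$ outside a set on which this group acts cocompactly. By \eqref{eq:local}, the corresponding metrics on $M_j$ are uniformly equivalent and have bounded geometry of all orders, uniformly in $j$. We have
\[
\omega_{E,j}=\omega_2+\ddb\psi_j,\qquad(\omega_2+\ddb\psi_j)^n=e^{n\psi_j}\omega_1^n .
\]
The $C^0$ and second order estimates of Aubin and Yau for this equation come from the maximum principle, and the higher estimates are local. They depend only on the bounds just noted. So the $\omega_{E,j}$ are uniformly equivalent to $\omega_2$ and uniformly bounded in every $C^k$.

By \eqref{eq:local}, a subsequence of $(M_j,\omega_{E,j},o_j)$ converges smoothly to a complete K\"ahler metric with $\Ric=-n\omega$. The limit lives on $\Omega$ if $d<\infty$ and on $D$ if $d=\infty$. By Yau's Schwarz lemma \cite{Y2}, a complex manifold has at most one such metric. On $D$ it is $\omega_0$. On $\Omega$ we call it $\omega_E$; by uniqueness it is invariant. Off $B_0$ it equals $\omega_0+\frac1n\ddb\log(\omega_E^n/\omega_0^n)$, so it has a potential $u(\rho)$.

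The metric $\omega_E$ inherits the uniform bounds. The same argument, applied to points of $\Omega$ with $\rho\to0$, shows that $\omega_E-\omega_0\to0$.
\end{proof}

We do not have a formula for $\omega_E$, but its curvature can be estimated directly from the Einstein equation.

\begin{proposition}\label{prop:KE}
For $n\ge3$, the Calabi operator of $\omega_E$ has the eigenvalue $-2n/(n+1)$ along $B_0$. For $n\ge4$, its spectrum over all of $\Omega$ lies in a compact subset of $(-n,n)$.
\end{proposition}

\begin{proof}
Put
\[
r=\frac1{yS^2},\qquad p=r\varphi^2=\frac y{x^2},\qquad q=rN\varphi=\frac{\coth\rho}{x}.
\]
In this proof $\alpha,\beta,\gamma,\eta,\kappa$ denote the actual curvature components, that is, $r$ times the quantities in \eqref{eq:curv}. Since $S\varphi'/\varphi=Sy'/y+\varphi+N$, we have
\[
\eta=p+q,\quad\kappa=q+r,\quad\beta=r-p-\frac{y'}{xy},\quad\gamma=\frac1\varphi\Big(2p+2q+\frac{y'}{xy}\Big).
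\]
The Einstein equation says that $\alpha+(n-1)\beta=n=\beta+n\eta-\kappa$. The second equality is
\begin{equation}\label{eq:ode}
\frac{y'}{xy}=(n-1)(p+q)-n .
\end{equation}
Set $\delta=1-p-q$, $\mu=r-p$ and $m=1-(n+1)\delta$. Then
\begin{equation}\label{eq:KEcurv}
\eta=1-\delta,\quad\kappa=1-\delta+\mu,\quad\beta=1+(n-1)\delta+\mu,\quad\gamma^2=m^2\Big(1+\frac\mu p\Big).
\end{equation}

\emph{Boundary values.} As $\rho\to\infty$, the equivalence with $\omega_1$ shows that $y$ is comparable to $e^{-2\rho}$ and that the monotone function $x$ has a limit $x_\infty>0$. By \eqref{eq:ode}, $y'/y\to n-1-nx_\infty$. This limit must be $-2$, so $x_\infty=(n+1)/n$. As $\rho\to0$, the ratios of $x$ and $y$ to their values for $\omega_0$ tend to $1$. In the variable $\xi=\log(x/x_\infty)\in(0,\infty)$ we therefore have
\begin{align*}
&p\to0,\quad\varphi\to0,\quad\delta\to\tfrac1{n+1},\quad m\to0&&\text{as }\xi\to0,\\
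&p\to\tfrac12,\quad\varphi\to1,\quad\delta\to0,\quad\mu\to0&&\text{as }\xi\to\infty .
\end{align*}
The first line gives $-2\eta=-2n/(n+1)$ on $B_0$, which is the first claim.

\emph{The system.} Let a dot denote $d/d\xi$, and put $k=m-2p$. From \eqref{eq:ode} we obtain $\dot p=1+(n-1)\delta-2p$, $\dot q=r-q$ and $\dot r=rk/p$. Hence
\begin{equation}\label{eq:sys}
\begin{gathered}
\dot\delta=-(n\delta+\mu),\qquad\dot\varphi=\frac{n\delta\varphi}p,\qquad\dot p=k+2n\delta,\\
\dot\mu=\frac{k\mu}p-2n\delta,\qquad\dot k=-2k+(n+1)\mu+n(n-3)\delta .
\end{gathered}
\end{equation}

We claim that $\delta>0$ and $\mu>0$ for all $\xi$. Note that $\mu=r(1-\varphi^2)$, and that $\delta>0$ and $\varphi<1$ for small $\xi$. The locus $\{\delta=0,\varphi=1\}$ is invariant, so the solution cannot reach it. If the solution left $\{\delta>0,\varphi<1\}$, it would thus enter $\{\delta<0,\varphi<1\}$ or $\{\delta>0,\varphi>1\}$. By \eqref{eq:sys} both regions are forward invariant, and $|\varphi-1|$ increases in them. This contradicts $\varphi\to1$ and proves the claim.

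It follows that $\delta$ decreases, so $0<m<1$. Next, $k$ starts at $0$ and $\dot k+2k>0$, so $k>0$. Consequently
\[
\frac{d}{d\xi}(\mu-2\delta)=\frac{k\mu}{p}+2\mu>0 .
\]
Since $\mu-2\delta\to0$ at infinity, we conclude that
\begin{equation}\label{eq:mu}
0<\mu<2\delta<\frac2{n+1}.
\end{equation}
Now $\dot m=(n+1)(n\delta+\mu)\le(n+1)(n+2)\delta$, while $\dot p\ge2n\delta$. Both $m$ and $p$ start at $0$, so $m/p\le(n+1)(n+2)/(2n)$. With \eqref{eq:mu} this gives $m\mu/p\le(n+2)/n<2$. Therefore
\begin{equation}\label{eq:gamma}
\gamma^2\le m(m+2)\le3 .
\end{equation}

\emph{The spectrum.} Let $n\ge4$. The eigenvalue $-2\eta$ lies in $[-2,0]$. By \eqref{eq:KEcurv},
\[
1<\beta=2-m-(2\delta-\mu).
\]
Here $m$ is positive and increasing, and $2\delta-\mu$ is positive and decreasing. So $\sup\beta<2$, and $-2\beta$ stays in a compact subset of $(-4,0)$.

By \eqref{eq:KEcurv} and \eqref{eq:mu}, the diagonal entries of the block \eqref{eq:block} satisfy
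\begin{gather*}
-1\le-\alpha=(n-1)\beta-n\le n-2-(n-1)m,\\
0\le(n-1)\kappa-2\eta=(n-3)(1-\delta)+(n-1)\mu\le n-2-m .
\end{gather*}
Together with \eqref{eq:gamma} this gives
\begin{align*}
\det(nI+Q_0)&\ge(n-1)n-3(n-1)\ge3,\\
\det(nI-Q_0)&\ge\big(2+(n-1)m\big)(2+m)-(n-1)m(m+2)\ge4 .
\end{align*}
Both matrices are bounded and have positive diagonal entries, so they are uniformly positive definite. All these bounds extend to $B_0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The curvature of $\omega_0$ is $\mathsf R(1,1,1,1,1)$. Its Calabi operator has the eigenvalues $-2$ and $n-2$. Take the manifolds \eqref{eq:Mj}. By Propositions \ref{prop:limit} and \ref{prop:KE}, the Calabi spectrum of $\omega_{E,j}$ lies in $(-n,n)$ at every point once $j$ is large. Now apply \eqref{eq:spec}.
\end{proof}

\noindent\emph{Remark.} For $n=3$, \eqref{eq:KEcurv} gives $2\beta\ge3$ along $B_0$. So the second assertion of Proposition \ref{prop:KE} fails in that dimension.

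\medskip
The Einstein metrics also show that the complex structure of $M_j$ determines the lattice.

\begin{proposition}\label{prop:recover}
Let $n\ge3$, and let $\Gamma_j$, $\Gamma_j'$ be two sequences of admissible groups with $\ell\to\infty$. For large $j$, the manifold $M_j$ is not a product. Moreover, if $M_j$ and $M_j'$ are biholomorphic or conjugate biholomorphic, with $j$ large, then $\Gamma_j\cong\Gamma_j'$.
\end{proposition}

\begin{proof}
The K\"ahler--Einstein metric of a product is a product metric. The curvature tensors of products form a closed set, which does not contain the curvature of $\omega_0$. So the first claim follows from Proposition \ref{prop:limit}.

Suppose there are biholomorphisms or conjugate biholomorphisms $f_j:M_j\to M_j'$ for infinitely many $j$. They are isometries of the Einstein metrics and preserve the Calabi spectrum. On $B_j$ one eigenvalue tends to $-2n/(n+1)$, which is not an eigenvalue for $\omega_0$. By Proposition \ref{prop:limit}, $f_j(B_j)$ stays within a bounded distance of $B_j'$.

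For large $j$, then, $f_j(B_j)$ lies in a tube on which $e^{-\rho}$ is defined. This function is continuous and vanishes exactly on $B_j'$. By Lemma \ref{lem:curv} it is strictly plurisubharmonic off $B'_j$. So it cannot have a positive maximum on the compact complex submanifold $f_j(B_j)$. Hence $f_j(B_j)\subset B_j'$, and equality holds by symmetry. Thus $f_j$ identifies the orbifolds $\Gamma_j\backslash D$ and $\Gamma_j'\backslash D$, whose fundamental groups are $\Gamma_j$ and $\Gamma_j'$.
\end{proof}

\section{Failure of strong rigidity}

Now let $n=3$. The triples in Theorem \ref{thm:C} will be Galois conjugates. Conjugate varieties have the same profinite homotopy type, but in general not the same homotopy type. We choose the arithmetic data so that all of $H^2$ is algebraic, and show that this is enough in dimension three.

Let $F=\Q(\vartheta)$, where $\vartheta^3-\vartheta^2-4\vartheta+1=0$. This is a totally real cubic field of discriminant $321$, so it is not Galois. The primes $2$ and $5$ are inert.

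The narrow class number of $F$ is one. Indeed, the Minkowski bound is less than $4$, and the two primes of norm $3$ are generated by $\vartheta\pm1$. The real values of $\vartheta$ lie in $(-2,-1)$, $(0,1)$ and $(2,3)$, so the units $-1$, $\vartheta$ and $(\vartheta-2)/(\vartheta+1)$ generate all signatures.

Fix a real place $v$. Let $\mathcal B$ be the quaternion algebra over $F$ ramified exactly at the other two real places, and let $\mathcal O_{\mathcal B}$ be a maximal order. In the construction \eqref{eq:Mj} take
\[
V=F\oplus\mathcal B,\qquad\mathcal L=\mathcal O_F\oplus\mathcal O_{\mathcal B},\qquad\sigma(a,b)=(a,-\bar b),\qquad\mathfrak p=(5),
\]
with the quadratic form $a^2+\operatorname{Nrd}(b)$. At each finite place $\fq$ the group $G=SO(V)$ is split and $K_\fq=SO(\mathcal L_\fq)$ is hyperspecial. The preimage of $K_\fq$ in $\widetilde G=\operatorname{Spin}(V)$ is $\widetilde K_\fq\cong Sp_4(\mathcal O_\fq)$. Throughout, $j$ is large.

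\begin{lemma}\label{lem:cong}
The group $\Gamma_j$ contains $\Lambda_k$ for some $k$.
\end{lemma}

\begin{proof}
The congruence kernel of $\widetilde G$ is trivial. It is central for spin groups in at least five variables of real rank at least two, by work of Kneser, Rapinchuk and Tomanov (see \cite[\S9.5]{PlR}). The metaplectic kernel vanishes because $\widetilde G(F_v)=Sp_4(\R)$ is not simply connected \cite{PrR}.

Let $\Delta\subset\widetilde G(F)$ be the preimage of $\Gamma_j\cap\Lambda_j$. It follows that $\Delta=\widetilde G(F)\cap\overline\Delta$, where the closure $\overline\Delta$ in the finite ad\`eles is open. By strong approximation, the closure of the preimage of $\Lambda_j$ contains $\widetilde K_\fq$ for every $\fq\ne\mathfrak p$. Hence $\overline\Delta\cap\widetilde K_\fq$ is normal in $\widetilde K_\fq$. Also $g\sigma g^{-1}\sigma\in\Gamma_j\cap\Lambda_j$ for all $g\in\Lambda_j$. So $\overline\Delta$ contains the corresponding commutators for all $g\in\widetilde K_\fq$.

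Let $\mathbb F$ be the residue field at $\fq$. It has more than two elements, so $PSp_4(\mathbb F)$ is simple and $Sp_4(\mathcal O_\fq)$ is perfect. The reduction of $-\sigma$ is a nontrivial element of the adjoint group $SO_5(\mathbb F)$, so it acts nontrivially on $PSp_4(\mathbb F)$. Therefore $\overline\Delta\cap\widetilde K_\fq$ maps onto $PSp_4(\mathbb F)$. The finite group $\widetilde K_\fq/(\overline\Delta\cap\widetilde K_\fq)$ is then solvable and perfect, hence trivial. Thus
\[
\overline\Delta\supset U\times\prod_{\fq\ne\mathfrak p}\widetilde K_\fq
\]
for an open subgroup $U$ of $\widetilde G(F_{\mathfrak p})$.

Finally let $g\in\Lambda_k$. Its spinor norm is totally positive and has even valuation at every finite place. As the narrow class number is one, it is a square. So $g$ lifts to $\widetilde G(F)$. If $k$ is large, one of the two lifts lies in $U$ at $\mathfrak p$, and hence in $\Delta$.
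\end{proof}

We use the following facts about automorphic representations $\pi$ of $G$ which have, at every real place, the infinitesimal character of the trivial representation.
\begin{itemize}
\item[(i)] By \cite{Art} and the main theorem of \cite{T}, $\pi$ belongs to the packet of a parameter $\psi=\boxplus_i\Pi_i[d_i]$. Here $\Pi_i$ is a self-dual unitary cuspidal representation of $GL_{m_i}$ over $F$, and $\sum m_id_i=4$. At a real place the packet is that of Adams and Johnson \cite{AJ}. Its members are cohomologically induced from Levi subgroups whose dual has $\psi(SL_2)$ as a principal $SL_2$.
\item[(ii)] If $\pi_\fq$ has a nonzero $K_\fq$-fixed vector, then $\psi_\fq$ is unramified \cite[Proposition 6.4]{Moe}; see also \cite{HLL}.
\end{itemize}

\begin{proposition}\label{prop:h20}
We have $H^{2,0}(M_j)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cong}, a nonzero holomorphic $2$-form on $M_j$ pulls back to $\Lambda_k\backslash D$. Matsushima's formula then gives a representation $\pi$ as above, with $K_\fq$-fixed vectors for all $\fq\ne\mathfrak p$, such that $\pi_v$ has cohomology of type $(2,0)$.

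In the Vogan--Zuckerman classification \cite{VZ} for $SO(3,2)$, this type arises only from the Levi subgroup $U(1,1)$. Its dual is $GL_2\subset Sp_4$, so every $d_i$ equals $2$. A parameter $\chi[2]\boxplus\chi'[2]$, with quadratic characters $\chi,\chi'$, has singular infinitesimal character. Hence $\psi=\Pi[2]$ with $\Pi$ cuspidal on $GL_2$.

At each real place $\Pi$ has infinitesimal character $(1,-1)$. Being unitary and generic, it is the discrete series of weight three there. So its central character $\epsilon$ is odd at all three real places. This character is quadratic, and by (ii) it is unramified away from $5$. Since $-1$ is a square in $\Q_5$, the product over all places $w$ gives
\[
1=\prod_w\epsilon_w(-1)=(-1)^3,
\]
a contradiction.
\end{proof}

The next lemma is purely topological. Hats denote profinite completion in the sense of Sullivan \cite{Su1}.

\begin{lemma}\label{lem:top}
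Let $M$ and $M'$ be closed simply connected oriented $6$-manifolds, and let $f:\widehat M\to\widehat{M'}$ be a homotopy equivalence. Suppose that $f^*$ maps $H^2(M';\Z)$ onto $H^2(M;\Z)$, and that $\int_M(f^*c)^3=\int_{M'}c^3\ne0$ for some $c\in H^2(M';\Z)$. Then $M$ and $M'$ are homotopy equivalent.
\end{lemma}

\begin{proof}
The hypothesis on $c$ shows that $f$ has degree one. Let $P_k$ be the Postnikov sections of $M'$, put $\pi_k=\pi_k(M')$, and let $f_k\in[M,\widehat P_k]$ be induced by $f$. By the hypothesis on $H^2$, the class $f_2$ comes from a map $u:M\to P_2$.

It suffices to lift $u$ to $M'$. A lift has degree one, so it is surjective on homology. The homology groups of $M$ and $M'$ are abstractly isomorphic, as their completions are. So the lift is a homology isomorphism, and hence a homotopy equivalence.

\emph{The obstruction.} Let $L_k\subset[M,P_k]$ and $\widehat L_k\subset[M,\widehat P_k]$ be the classes lying over $u$. The sets $\widehat L_k$ have natural compact Hausdorff topologies \cite{Su1}. Since $H^4(M;\pi_3)$ injects into $H^4(M;\widehat\pi_3)$ and $f_3$ exists, $L_3$ is nonempty. Since $H^1(M;\pi_2)=0$, it is a torsor under $H^3(M;\pi_3)$. Likewise $\widehat L_3$ is a torsor under the completion of this group.

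Since $H^5(M;\pi_4)=0$, the map $L_4\to L_3$ is onto. The group $H^4(M;\pi_4)$ acts transitively on its fibers. The only obstruction to lifting $l\in L_4$ to $M'$ is the pullback $o(l)\in H^6(M;\pi_5)$ of the next $k$-invariant. We have
\[
o(b\cdot l)=o(l)+\lambda(b),\qquad b\in H^4(M;\pi_4),
\]
for a homomorphism $\lambda$ independent of $l$. Indeed, the difference is given by a class in $H^6((K,*)\times P_4;\pi_5)$, where $K=K(\pi_4,4)$. As $K$ is $3$-connected, this class comes from $(K,*)\times P_2$ and is additive in $K$.

So $o$ descends to $\bar o:L_3\to C=\operatorname{coker}\lambda$, and it suffices to find a zero of $\bar o$. The same construction extends $\bar o$ to a map $\widehat L_3\to\widehat C$ vanishing at $f_3$. The extension is continuous, because $\widehat L_4\to\widehat L_3$ is a surjection of compact Hausdorff spaces.

\emph{Approximation.} Each $l\in L_3$ induces a homomorphism $l^*$ from $H^3(M';\Z)$ to $H^3(M;\Z)$, modulo torsion. Call $l$ \emph{symplectic} if $l^*$ preserves the intersection form. The Hurewicz map $\pi_3\to H_3(M')$ is onto, so the affine map $l\mapsto l^*$ is onto the group of all such homomorphisms. The map $f_3^*$ is symplectic over $\widehat\Z$, and $Sp_{2g}(\Z)$ is dense in $Sp_{2g}(\widehat\Z)$. Hence $f_3$ is a limit of symplectic elements of $L_3$.

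We show next that $\bar o(l)$ is torsion for symplectic $l$. This will finish the proof: the torsion subgroup of $C$ is finite, so $\bar o(l)=0$ for symplectic $l$ close enough to $f_3$.

\emph{The rational obstruction.} Let $\bigwedge W$ be the minimal model of $M'$ \cite{Su2}. Lift a symplectic $l$ to $L_4$, and represent the lift by a morphism $\phi$ from $\bigwedge W^{\le4}$ to the rational forms on $M$. On the cocycles in
\[
\textstyle(\bigwedge W^{\le4})^6=S^3W^2\oplus\bigwedge^2W^3\oplus(W^2\otimes W^4)
\]
consider the functional $E(z)=\int_M\phi(z)-\int_{M'}z$.

Since $d$ maps $W^3$ into $S^2W^2$, a cocycle with no component in $W^2\otimes W^4$ lies in $S^3W^2\oplus\bigwedge^2(W^3\cap\ker d)$. On such cocycles $E$ vanishes, because $l$ preserves the cubic form on $H^2$ and the intersection form on $H^3$. So $E$ is induced by a functional on $W^2\otimes W^4$. By Poincar\'e duality on $M$, we can cancel it by adding closed $4$-forms to the images of $W^4$. After this change, every cocycle in $dW^5$ is sent to a form with integral zero. This says that $\bar o(l)=0$ in $C\otimes\Q$.
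\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The Galois closure of $F$ has group $S_3$. So there is an automorphism $\tau$ of $\C$ which fixes all roots of unity and permutes the three real embeddings of $F$ cyclically. For a complex variety $X$ and $i=0,1,2$, let $X^{(i)}$ be its conjugate by $\tau^i$. We show that $M_j^{(0)},M_j^{(1)},M_j^{(2)}$ is a triple as required when $j$ is large.

\emph{The metrics.} Put $Y_j=\Lambda_j\backslash D$. By the theorem on conjugates of Shimura varieties \cite[Theorem 1.3]{MSu}, $Y_j^{(i)}=\Lambda_j^{(i)}\backslash D$, where $\Lambda_j^{(i)}$ is arithmetic in an $F$-form of $G$ which is noncompact at exactly one real place. The three values of $i$ give three different places.

Conjugation preserves Galois \'etale covers and their degrees. So for fixed $i$ and $j\ge j_0$, the $\Lambda_j^{(i)}$ are nested normal subgroups of the torsion-free lattice $\Lambda^{(i)}_{j_0}$, with index tending to infinity. By the normal subgroup theorem their intersection is trivial. Hence their least displacement tends to infinity.

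The manifold $M_j$ is the quotient of a finite \'etale cover of $Y_j$ by an involution whose fixed locus is a smooth nonempty divisor. The same is then true of $M_j^{(i)}$ and $Y_j^{(i)}$. A holomorphic involution of $D$ fixing a hypersurface has an eigenspace of codimension one in $\C^5$, so it is a reflection. Therefore $M_j^{(i)}=\Gamma_j^{(i)}\backslash D$ for admissible groups $\Gamma_j^{(i)}$, commensurable with $\Lambda_j^{(i)}$, with $\ell(\Gamma_j^{(i)})\to\infty$.

The proof of Theorem \ref{thm:A} now gives metrics on $M_j^{(i)}$ with curvature in $\cC$. The fundamental group of $M_j^{(i)}$ is finite by Lemma \ref{lem:pi1}. Its profinite completion is that of $\pi_1(M_j)$, so it is trivial.

\emph{The homotopy type.} The schemes $M_j$ and $M_j^{(i)}$ are isomorphic. By the comparison theorem of Artin and Mazur \cite{AM,Su1}, this induces a homotopy equivalence of their profinite completions. By Proposition \ref{prop:h20} and the Lefschetz theorem on $(1,1)$-classes, $H^2(\,\cdot\,;\Z)=\operatorname{Pic}$ for both manifolds. Since $\tau$ fixes the roots of unity, the equivalence matches the Chern class of each line bundle with that of its conjugate. In particular it matches the canonical classes, which have the same nonzero cube. By Lemma \ref{lem:top} the manifolds are homotopy equivalent.

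\emph{The complex structures.} The field $F$ has no nontrivial automorphism, and the three $F$-forms are noncompact at different places. By Margulis superrigidity (see \cite[\S2]{MSu}), the groups $\Gamma_j^{(i)}$, $i=0,1,2$, are pairwise nonisomorphic. By Proposition \ref{prop:recover}, no two of the $M_j^{(i)}$ are biholomorphic or conjugate biholomorphic, and none is a product. Finally $K_{M_j}^3\to\infty$, so there are infinitely many triples.
\end{proof}

\noindent\emph{Remark.} The form of strong rigidity which concerns maps fails for every threefold $M$ in Theorem \ref{thm:A} with $\Ric<0$, for a simpler reason. Yau's inequality gives $\chi(\mathcal O_M)=c_1c_2/24<0$, so $b_3(M)>0$. By Wall's splitting theorem \cite{W}, $M$ has $S^3\times S^3$ as a connected summand. The map $(g,g')\mapsto(g,gg')$ of that summand gives a diffeomorphism of $M$ of infinite order on $H^3$. The group of biholomorphisms and conjugate biholomorphisms of $M$ is finite. So this diffeomorphism is homotopic to no holomorphic or conjugate holomorphic map.

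\end{document}
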